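\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{Remark}[Theorem]{Remark}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Complexity Dichotomy for the Partition Functions\\ of $\boldsymbol\beta$-Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The partition function of a $\beta$-ensemble with an arbitrary weight is a determinant for $\beta=2$ and a Pfaffian for $\beta=1,4$. We prove that for every other real $\beta>0$ the $n\times n$ permanent is a limit of such partition functions on $O(n^4)$ sites. Hence no fourth value of $\beta$ admits a determinantal or Pfaffian formula of polynomial size, unless the Mulmuley--Sohoni conjecture is false. For rational $\beta$ we show that lattice partition functions, Gaussian gap probabilities and circular averages are computable in polynomial time if $\beta\in\{1,2,4\}$, and are $\#$P-hard otherwise. The same dichotomy holds for Hankel hyperdeterminants and for Jack polynomials of rectangular shape. The proof rests on repeated confluence of sites.

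\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 60B20; 68Q17; 33C52; 15A15
\end{abstract}

\section{Introduction}

Heine's formula
\begin{equation}\label{eq:two}
\frac1{N!}\int_{\mathbb R^N}\Delta(x)^2\,d\mu^{\otimes N}(x)=\det(\mathsf m_{i+j})_{0\le i,j<N},
\qquad \Delta(x):=\prod_{i<j}(x_j-x_i),
\end{equation}
holds for every complex measure $\mu$ with finite moments $\mathsf m_k=\int x^k\,d\mu$. It has two companions due to de Bruijn \cite{dB}, namely
\begin{equation}\label{eq:four}
\frac1{N!}\int_{\mathbb R^N}\Delta(x)^4\,d\mu^{\otimes N}(x)=\Pf\big((j-i)\mathsf m_{i+j-1}\big)_{0\le i,j<2N}
\end{equation}
and, for even $N$,
\begin{equation}\label{eq:one}
\frac1{N!}\int_{\mathbb R^N}|\Delta(x)|\,d\mu^{\otimes N}(x)
=\Pf\Big(\iint\operatorname{sgn}(y-x)\,x^iy^j\,d\mu(x)\,d\mu(y)\Big)_{0\le i,j<N}.
\end{equation}
For odd $N$ the last matrix is bordered by $\mathsf m_0,\dots,\mathsf m_{N-1}$. These formulas evaluate the partition function
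\[
Z_{\beta,N}(\mu):=\frac1{N!}\int_{\mathbb R^N}|\Delta(x)|^\beta\,d\mu^{\otimes N}(x)
\]
at Dyson's three values $\beta=1,2,4$ \cite{Dy}. Because $\mu$ is arbitrary, they also determine all gap probabilities and correlation functions of the three ensembles; see \cite[Chapters 5 and 6]{Fo}.

For other $\beta$ much is known about special weights. Selberg's integral evaluates the Jacobi case, and weights with one further singular point lead to linear recurrences and differential systems \cite{Ao,FR}. For $\beta=6$ a Painlev\'e representation of the soft edge law was obtained in \cite{Ru}. For a general weight the closest analogue of \eqref{eq:two} is the following.

\begin{Proposition}[\cite{LT}]\label{prop:LT}
If $\beta$ is an even positive integer, then $Z_{\beta,N}(\mu)$ equals the Hankel hyperdeterminant of order $\beta$,
\begin{equation}\label{eq:hyper}
\frac1{N!}\sum_{\sigma_1,\dots,\sigma_\beta}\operatorname{sgn}(\sigma_1\cdots\sigma_\beta)\prod_{i=0}^{N-1}\mathsf m_{\sigma_1(i)+\dots+\sigma_\beta(i)},
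\end{equation}
where each $\sigma_k$ runs over the permutations of $\{0,\dots,N-1\}$.
\end{Proposition}

Matsumoto \cite{Mat} gave hyperdeterminantal formulas for rectangular Jack polynomials, and Sinclair \cite{Si} expressed $Z_{\beta,N}(\mu)$ as a hyperpfaffian when $\beta$ is a square. None of these expressions comes with an efficient method of evaluation. They leave open a folklore question of random matrix theory: is there a fourth value of $\beta$ at which the ensemble is exactly solvable for all weights? The purpose of this paper is to answer this question in terms of computational complexity.

Measures with finite support suffice. If $\mu$ has masses $w_1,\dots,w_M\in\mathbb C$ at distinct real \emph{sites} $x_1,\dots,x_M$, its partition function is
\[
Z_{\beta,N}(x;w)=\sum_{\substack{S\subseteq\{1,\dots,M\}\\ |S|=N}}\ \prod_{i\in S}w_i\prod_{\substack{i,j\in S\\ i<j}}|x_i-x_j|^\beta .
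\]
We call $\beta$ \emph{solvable} if there is a constant $C$ such that, for all $M\ge2$, $N$ and $x$, this polynomial in $w$ is the determinant or the Pfaffian of a matrix of size at most $M^C$ whose entries are polynomials in $w$ of degree at most $C$. The coefficients may depend on $\beta$, $N$ and $x$ in any way. By \eqref{eq:two}--\eqref{eq:one} the values $1,2,4$ are solvable.

Let $a=(a_{ij})$ be an $n\times n$ matrix of indeterminates, and let $\per a=\sum_\sigma\prod_i a_{i\sigma(i)}$.

\begin{Theorem}\label{thm:main}
Let $\beta>0$ be real and $\beta\notin\{1,2,4\}$. There is a constant $C_\beta$ such that, for every $n$, the polynomial $\per a$ is a coefficientwise limit of polynomials $Z_{\beta,N}(x;w(a))$ with at most $C_\beta n^4$ sites, whose weights $w_i(a)$ are affine functions of $a$. For $\beta>2$ one can take $C_\beta=90$.
\end{Theorem}

Mulmuley and Sohoni \cite{MS}, strengthening a conjecture of Valiant \cite{Va1}, conjectured that $\per a$ is not a limit of determinants of size $n^{O(1)}$ with entries affine in $a$.

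\begin{Corollary}\label{cor:solvable}
If the Mulmuley--Sohoni conjecture holds, then $1$, $2$ and $4$ are the only solvable values of $\beta>0$.
\end{Corollary}

\begin{Remark}
A hypothesis of this kind cannot be avoided. The polynomial $Z_{\beta,N}(x;w)$ is a sum over $\{0,1\}^M$ of the values of a formula of size $O(M^2)$. It is therefore a specialization of a permanent of size $M^{O(1)}$ \cite{Va1}. If permanents were determinants of polynomial size, every $\beta$ would be solvable.
\end{Remark}

We turn to algorithms. For a fixed rational $\beta>0$ consider the following problems. In each of them $N$ and $B$ are given in unary, and the answer is required with absolute error at most $2^{-B}$.
\begin{itemize}
\item[(P1)] Given nonnegative integers $w_1,\dots,w_M$, compute $Z_{\beta,N}(1,2,\dots,M;w)$.
\item[(P2)] Given a finite union $J$ of intervals with rational endpoints, compute the probability that all $N$ points of the Gaussian $\beta$-ensemble lie in $J$. The density is proportional to $|\Delta(x)|^\beta\prod_je^{-x_j^2/2}$.
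\item[(P3)] Given the full list of coefficients of $f\in\mathbb Z[z,z^{-1}]$, compute the expectation $T_{\beta,N}(f)$ of $f(z_1)\cdots f(z_N)$ in the circular $\beta$-ensemble. The density on $|z_1|=\dots=|z_N|=1$ is proportional to $|\Delta(z)|^\beta$.
\end{itemize}
Hardness will always refer to polynomial-time Turing reductions.

\begin{Theorem}\label{thm:hard}
Let $\beta>0$ be rational. If $\beta\in\{1,2,4\}$, each of {\rm (P1)--(P3)} can be solved in polynomial time. Otherwise each of them is $\#${\rm P}-hard.
\end{Theorem}

Let $P_\lambda^{(\alpha)}$ be the monic Jack polynomial \cite[Chapter VI]{Mac}. The evaluation algorithm of Demmel and Koev \cite{DK} for general $\alpha$ runs through the subpartitions of $\lambda$, and is not polynomial in $|\lambda|$.

\begin{Corollary}\label{cor:jack}
{\rm (1)} Let $\alpha>0$ be rational. The exact evaluation of $P^{(\alpha)}_\lambda$ at integer points, for rectangles $\lambda$ given in unary, takes polynomial time if $\alpha\in\{\frac12,1,2\}$, and is $\#${\rm P}-hard otherwise.

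{\rm (2)} For each even $\beta\ge6$, the evaluation of the Hankel hyperdeterminant \eqref{eq:hyper} with integer entries is $\#${\rm P}-hard.
\end{Corollary}

\begin{Remark}
Hardness is known for hyperdeterminants and hyperpfaffians of arbitrary tensors \cite{Ba,IW}, and for various sums of powers of minors of arbitrary matrices \cite{DGH,Gu,OM}. Those results do not decide the present question. For example, the general hyperdeterminant of order $4$ is hard, while the Hankel one is the Pfaffian \eqref{eq:four}. We know of no earlier hardness result for $Z_{\beta,N}$ at any value of $\beta$.
\end{Remark}

\begin{Remark}
Theorem~\ref{thm:hard} concerns exact or high-precision evaluation for general weights. It is consistent with the formulas for special weights quoted above, and with efficient sampling from tridiagonal models \cite{DE}.
\end{Remark}

The plan of the proof is the following. Section~\ref{sec:notation} introduces formal Gaussian correlators, in which $\beta$ appears only through a charge $c=\sqrt\beta$. In Section~\ref{sec:corr} we obtain the permanent from correlators that involve derivatives of order at most two. In Section~\ref{sec:conf} we state two confluence relations (Lemma~\ref{lem:conf}) and deduce Theorem~\ref{thm:main}. The first relation increases $\beta$, and the second produces the required correlators. They are proved in Section~\ref{sec:proof}, where the three exceptional values arise. In Section~\ref{sec:eval} we make all limits effective and prove the hardness statements. The Appendix treats the algorithms for $\beta=1,2,4$.

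Three ingredients of Section~\ref{sec:corr} have known origins, although we prove what we need. Lemma~\ref{lem:wedge} is a finite form of the boson--fermion correspondence \cite{MJD}. The hardness of exterior products of $2$-forms of rank four, which underlies Lemma~\ref{lem:per}, is due to Gurvits \cite{Gu}, in terms of mixed discriminants, and to Ivanov \cite{Iv}. Lemma~\ref{lem:newton} uses Calogero's differentiation matrix \cite{Ca}, and is an explicit case of the collisions of Calogero--Moser particles studied by Wilson \cite{Wi}.

\section{Notation}\label{sec:notation}

We write $[\ep^r]\phi$ for the coefficient of $\ep^r$ in a power series $\phi$. Powers of a series with constant term $1$ are defined by the binomial expansion.

To each $y\in\mathbb R$ attach indeterminates $p_1(y),p_2(y),\dots$. Define a symmetric bilinear pairing on their span by
\[
\big(p_r(x),p_s(y)\big):=[\ep^{r-1}\ep'^{\,s-1}]\,(x+\ep-y-\ep')^{-2}\quad(x\ne y),
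\qquad \big(p_r(y),p_s(y)\big):=0 .
\]
The \emph{correlator} $\la\,\cdot\,\ra$ is the linear functional on polynomials in these indeterminates given by Wick's rule. Thus $\la1\ra=1$, and the correlator of a product of linear forms is the sum, over all perfect matchings of the factors, of the product of the pairings. Equivalently, $\la e^\ell\ra=e^{(\ell,\ell)/2}$ for linear forms $\ell$. For $c\in\mathbb C$ put
\[
H^{(c)}(y;\ep):=\exp\Big(c\sum_{r\ge1}p_r(y)\frac{\ep^r}r\Big)=\sum_{r\ge0}h_r^{(c)}(y)\,\ep^r,
\qquad h_r:=h_r^{(1)} .
\]
Then $h_1^{(c)}=cp_1$ and
\begin{equation}\label{eq:h2}
h_2^{(c)}=\frac{c^2p_1^2+cp_2}2=c_+h_2+c_-\big(h_1^2-h_2\big),\qquad c_\pm:=\frac{c^2\pm c}2 .
\end{equation}

Let $y_1,\dots,y_m$ be distinct real numbers, let $k=(k_1,\dots,k_m)\in\mathbb Z_{\ge0}^m$, and let $E_1,\dots,E_m$ be disjoint lists of $k_1,\dots,k_m$ variables. We set
\[
R_k:=\prod_{i<j}\ \prod_{\ep\in E_i,\ \ep'\in E_j}\Big(1+\frac{\ep-\ep'}{y_i-y_j}\Big),
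\qquad
g_j(\ep):=\prod_{i\ne j}\Big(1+\frac{\ep}{y_j-y_i}\Big)^{k_i}.
\]
From
\[
\int_0^\ep\!\!\int_0^{\ep'}\frac{dv\,du}{(X+u-v)^2}=\log\frac{1+(\ep-\ep')/X}{(1+\ep/X)(1-\ep'/X)}
\]
and $\la e^\ell\ra=e^{(\ell,\ell)/2}$ we get the identity of formal power series
\begin{equation}\label{eq:vertex}
\Big\la\prod_{j=1}^m\prod_{\ep\in E_j}H^{(c)}(y_j;\ep)\Big\ra
=R_k^{\,c^2}\prod_{j=1}^m\prod_{\ep\in E_j}g_j(\ep)^{-c^2}.
\end{equation}

\section{Elementary correlators}\label{sec:corr}

Fix $c\notin\{0,1,-1\}$, so that $c_+c_-\ne0$. We call $\la F_1\cdots F_m\ra$ an \emph{elementary correlator} if there are distinct real points $y_1,\dots,y_m$ such that, for each $j$,
\[
F_j=h_2^{(c)}(y_j)\qquad\text{or}\qquad F_j=p_1(y_j)+t_j\quad(t_j\in\mathbb C).
\]
We shall express the permanent as a limit of elementary correlators.

Let $y_1,\dots,y_m$ be distinct, let $k_j\in\{1,2\}$, and put $D=k_1+\dots+k_m$. Let $V$ be the dual of the space of polynomials in $z$ of degree less than $D$. We identify $\bigwedge^DV$ with $\mathbb C$ by $\ell_1\wedge\dots\wedge\ell_D\mapsto\det(\ell_i(z^{j-1}))$. Define $e_{j,r}\in V$ by
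\[
e_{j,r}(f):=[\ep^r]\,\frac{f(y_j+\ep)}{g_j(\ep)} .
\]
Since $g_j(0)=1$, these functionals differ from the Taylor coefficients at $y_j$ by a unitriangular transformation.

\begin{Lemma}\label{lem:wedge}
For each $j$ let a polynomial $F_j$ and a form $\omega_j\in\bigwedge^{k_j}V$ be given by
\begin{alignat*}{3}
F_j&=\textstyle\sum_r\lambda_{j,r}h_r(y_j),&\qquad \omega_j&=\textstyle\sum_r\lambda_{j,r}e_{j,r}&\qquad&\text{if }k_j=1,\\
F_j&=h_2^{(c)}(y_j),& \omega_j&=c_+e_{j,0}\wedge e_{j,3}+c_-e_{j,1}\wedge e_{j,2}&&\text{if }k_j=2,
\end{alignat*}
where the sums are finite. Then
\[
\omega_1\wedge\dots\wedge\omega_m=\la F_1\cdots F_m\ra\prod_{i<j}(y_j-y_i)^{k_ik_j}.
\]
\end{Lemma}

\begin{proof}
The exterior product of the evaluations at the $D$ points $y_j+\ep$, $\ep\in E_j$, is their Vandermonde determinant
$R_k\prod_j\Delta(E_j)\prod_{i<j}(y_j-y_i)^{k_ik_j}$.
Divide by all the $g_j(\ep)$ and use \eqref{eq:vertex} with charge $1$. This gives
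\[
\bigwedge_j\bigwedge_{\ep\in E_j}\sum_re_{j,r}\ep^r
=\Big\la\prod_j\Delta(E_j)\prod_{\ep\in E_j}H^{(1)}(y_j;\ep)\Big\ra\prod_{i<j}(y_j-y_i)^{k_ik_j}.
\]
Compare coefficients. If $k_j=1$, then $e_{j,r}$ corresponds to $h_r(y_j)$. If $k_j=2$, then $e_{j,r}\wedge e_{j,s}$ corresponds to $h_rh_{s-1}-h_{r-1}h_s$, where $h_{-1}=0$. This is $h_2$ for $(r,s)=(0,3)$ and $h_1^2-h_2$ for $(r,s)=(1,2)$. Now apply \eqref{eq:h2}.
\end{proof}

Let $W$ be the vector space of dimension $3n^2$ with basis
\[
\mathbf r_i,\ \mathbf r'_i\quad(1\le i\le n),\qquad
\mathbf v_{ij},\ \mathbf v'_{ij}\quad(1\le i<n,\ 1\le j\le n),\qquad
\mathbf s_{ij}\quad(1\le i,j\le n).
\]
Put $\mathbf v_{nj}:=-\sum_{i<n}\mathbf v_{ij}$ and $\mathbf v'_{nj}:=-\sum_{i<n}\mathbf v'_{ij}$.

\begin{Lemma}\label{lem:per}
There is a nonzero $\Omega\in\bigwedge^{3n^2}W$, independent of $a$, such that
\[
\bigwedge_{i,j=1}^n\big(\mathbf s_{ij}\wedge\mathbf r'_i+\mathbf v_{ij}\wedge\mathbf v'_{ij}\big)
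\wedge\bigwedge_{i,j=1}^n\big(\mathbf s_{ij}-a_{ij}\mathbf r_i\big)=(\per a)\,\Omega .
\]
\end{Lemma}

\begin{proof}
The second product allows us to replace $\mathbf s_{ij}$ by $a_{ij}\mathbf r_i$ in the first. Expand the first product, and let $S$ be the set of cells $(i,j)$ at which $a_{ij}\mathbf r_i\wedge\mathbf r'_i$ is chosen. For a nonzero term, $S$ has at most one cell in each row. It has at least one cell in each column, because $\mathbf v_{1j},\dots,\mathbf v_{nj}$ are dependent. So $S$ is the graph of a permutation.

Any $n-1$ of the vectors $\mathbf v_{1j},\dots,\mathbf v_{nj}$ have determinant $\pm1$ with respect to the first $n-1$, and the same sign occurs for the primed vectors. Since $2$-forms commute, the first product is
\[
(\per a)\bigwedge_i(\mathbf r_i\wedge\mathbf r'_i)\wedge\bigwedge_j\bigwedge_{i<n}(\mathbf v_{ij}\wedge\mathbf v'_{ij}).
\]
This form is divisible by every $\mathbf r_i$, so the second product may be replaced by $\bigwedge_{i,j}\mathbf s_{ij}$.
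\end{proof}

The next lemma builds the general factor $\sum_r\lambda_rh_r$ of Lemma~\ref{lem:wedge} out of factors $p_1+t$.

\begin{Lemma}[triangularity]\label{lem:newton}
Let $F=\sum_{r=0}^d\lambda_rh_r(y)$ with $\lambda_d\ne0$. Define $\gamma_1,\dots,\gamma_d$ by
\[
\sum_{r=0}^d\lambda_r\ep^{d-r}\equiv\lambda_d\exp\Big(\sum_{r=1}^d\gamma_r\frac{\ep^r}r\Big)\pmod{\ep^{d+1}},
\]
and put $\gamma(z):=\sum_r\gamma_r(z-y)^{r-1}$, $z_j:=y+j\eta$ and
\begin{equation}\label{eq:Feta}
F_\eta:=\frac{\lambda_d}{d!}\prod_{j=1}^d\Big(p_1(z_j)+\gamma(z_j)-\sum_{i\ne j}\frac1{z_j-z_i}\Big).
\end{equation}
Consider a correlator of factors attached to distinct points, and replace any number of factors of the form $F$ by the corresponding $F_\eta$. The result tends to the original correlator as $\eta\to0$.
\end{Lemma}

\begin{proof}
The case $d=0$ is trivial. Let $d\ge1$ and $A_j:=p_1(z_j)+\gamma(z_j)$. In Wick's rule, sum first over the pairs internal to the product \eqref{eq:Feta}. The product is then replaced by
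\[
\mathcal M:=\sum_{\mathfrak m}\ \prod_{\{i,j\}\in\mathfrak m}\frac1{(z_i-z_j)^2}\prod_{j\text{ unmatched}}\Big(A_j-\sum_{i\ne j}\frac1{z_j-z_i}\Big),
\]
where $\mathfrak m$ runs over the partial matchings of $\{1,\dots,d\}$. The remaining $p_1(z_j)$ are paired only with variables of the other factors.

Regard the $A_j$ as constants and the $z_j$ as independent variables. We have $\partial_j\log\Delta(z)=\sum_{i\ne j}(z_j-z_i)^{-1}$ and $\partial_i\partial_j\log\Delta(z)=(z_i-z_j)^{-2}$ for $i\ne j$, while derivatives in three distinct variables vanish. Hence
\[
\mathcal M=\frac{\prod_j(A_j-\partial_j)\Delta(z)}{\Delta(z)}
=\frac{\det\big(A_jz_j^r-rz_j^{r-1}\big)}{\det\big(z_j^r\big)}
=\det(\mathcal A-\partial),
\]
where $1\le j\le d$ and $0\le r<d$. The last determinant is taken on the polynomials of degree less than $d$. Here $\partial$ is differentiation, and $\mathcal A$ is the operator with matrix $\diag(A_1,\dots,A_d)$ in the Lagrange basis.

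Pass to the Newton basis $(z-z_1)\cdots(z-z_{j-1})$, $1\le j\le d$. The matrix of $\mathcal A$ becomes lower triangular, and its $(i,j)$ entry for $i\ge j$ is the divided difference of $A_j,\dots,A_i$ at $z_j,\dots,z_i$. The entries of $\partial$ become polynomials in $\eta$. So $\mathcal M$ is a polynomial in $\eta$ and in the divided differences of the $p_1(z_j)$.

The pairing of such a divided difference with a variable of another factor, or with a divided difference from another factor, is the corresponding divided difference of the kernel $(x-x')^{-2}$ or of one of its derivatives. The kernel is analytic off the diagonal. Therefore a divided difference of order $r$ may be replaced by $p_{r+1}(y)$ in the limit, simultaneously in all factors. With $\tilde p_r:=p_r(y)+\gamma_r$, this replaces $\mathcal M$ by
\[
\det\begin{pmatrix}
\tilde p_1&-1&&\\
\tilde p_2&\tilde p_1&\ddots&\\
\vdots&&\ddots&-(d-1)\\
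\tilde p_d&\tilde p_{d-1}&\cdots&\tilde p_1
\end{pmatrix}
=d!\,[\ep^d]\exp\Big(\sum_{r=1}^d\tilde p_r\frac{\ep^r}r\Big)=\frac{d!}{\lambda_d}\,F .
\]
The first equality is the determinant form of Newton's identities \cite[I.2, Example 8]{Mac}.
\end{proof}

\begin{Proposition}\label{prop:Y}
For every $n$ there are a constant $\kappa\ne0$ and elementary correlators $Y(\eta;a)$, defined for $0<\eta\le1/(24n^2)$, such that
\[
\lim_{\eta\to0}Y(\eta;a)=\kappa\per a .
\]
They involve at most $18n^4$ points, of the form $l+j\eta$ with integers $1\le l\le5n^2$ and $0\le j<6n^2$. Each parameter $t$ is either one of the $-a_{ij}$ or a Laurent polynomial in $\eta$ independent of $a$. If $c^2\in\mathbb Q$, then $\kappa$ and these Laurent polynomials are defined over $\mathbb Q(c)$ and can be computed in time polynomial in $n$.
\end{Proposition}

\begin{proof}
Use the points $y_l=l$ for $1\le l\le5n^2$. Label the first $n^2$ of them as $l(i,j)$ and the next $n^2$ as $l'(i,j)$. Put $k_l=2$ for $l\le n^2$ and $k_l=1$ otherwise, so that $D=6n^2$. By Hermite interpolation, the functionals $e_{l(i,j),r}$ with $r\le3$ and $e_{l'(i,j),r}$ with $r\le1$ form a basis of $V$. Define a surjection $\pi\colon V\to W$ as follows, where $l=l(i,j)$ and $l'=l'(i,j)$:
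\[
c_+e_{l,0}\mapsto\mathbf s_{ij},\quad e_{l,3}\mapsto\mathbf r'_i,\quad
c_-e_{l,1}\mapsto\mathbf v_{ij},\quad e_{l,2}\mapsto\mathbf v'_{ij},\quad
e_{l',1}\mapsto\mathbf s_{ij},\quad e_{l',0}\mapsto\mathbf r_i .
\]
Take $F_l=h_2^{(c)}(y_l)$ and $F_{l'}=p_1(y_{l'})-a_{ij}$. In the notation of Lemma~\ref{lem:wedge},
\[
\pi(\omega_l)=\mathbf s_{ij}\wedge\mathbf r'_i+\mathbf v_{ij}\wedge\mathbf v'_{ij},
\qquad \pi(\omega_{l'})=\mathbf s_{ij}-a_{ij}\mathbf r_i .
\]
For the remaining $3n^2$ indices $l$, let the $\omega_l$ be a basis of $\ker\pi$. Since $e_{l,0},\dots,e_{l,D-1}$ is a basis of $V$, each of them corresponds to a nonzero factor $F_l=\sum_{r<D}\lambda_{l,r}h_r(y_l)$.

Multiplication by the exterior product of a basis of $\ker\pi$ is a nonzero map $\bigwedge^{3n^2}V\to\bigwedge^DV$ which factors through $\bigwedge^{3n^2}W$. By Lemmas~\ref{lem:wedge} and~\ref{lem:per}, the correlator $\la F_1\cdots F_{5n^2}\ra$ is thus a nonzero constant times $\per a$. Apply Lemma~\ref{lem:newton} to the last $3n^2$ factors, and absorb the constants $\lambda_d/d!$ into $\kappa$. The result is elementary, with at most $2n^2+3n^2(6n^2-1)\le18n^4$ points.

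The construction uses only linear algebra in dimension $6n^2$, and reciprocals and logarithms of power series truncated at order $6n^2$. This proves the last assertion.
\end{proof}

\section{Confluence relations}\label{sec:conf}

We write a measure on $\{-2,-1,0,1,2\}$ as the list of its five masses. Put
\[
\rho_2:=(0,0,\ii,-\ii,0),\qquad \rho_3:=(0,\xi,1,\xi',0),
\]
where $\ii^2=-1$ and $\xi,\xi'$ are the roots of $X^2+X+2^{-\beta}$. Put also
\[
\nu_0:=(0,0,1,0,0),\quad \nu_1:=\big(0,-\tfrac12,0,\tfrac12,0\big),\quad
\nu_2:=\big(0,\tfrac12,-1,\tfrac12,0\big)+\tau(1,-4,6,-4,1),
\]
where $\tau\in\mathbb C$ is a parameter. Given distinct real $y_1,\dots,y_m$, measures $\mu_1,\dots,\mu_m$ on $\{-2,\dots,2\}$ and a small $\delta>0$, let $\mu^\delta$ be the measure with mass $\mu_j(u)$ at the site $y_j+\delta u$.

\begin{Lemma}[confluence relations]\label{lem:conf}
{\rm (1)} Suppose that $r=2$ and $\beta<2$, or that $r=3$ and $\beta<1$. If $\mu_j=v_j\delta^{-\beta(r-1)/2}\rho_r$ with $v_j\in\mathbb C$, then
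\begin{equation}\label{eq:conf1}
\lim_{\delta\to0}Z_{\beta,rN}(\mu^\delta)=Z_{r^2\beta,N}(y;v_1^r,\dots,v_m^r).
\end{equation}

{\rm (2)} Suppose that $\beta>2$ and $\beta\ne4$. There is a value of $\tau$, depending only on $\beta$ and algebraic if $\beta\in\mathbb Q$, with the following property. If $\mu_j=\sum_{s=0}^2b_{js}\delta^{-s}\nu_s$ with $b_{js}\in\mathbb C$, then
\begin{equation}\label{eq:conf2}
\lim_{\delta\to0}Z_{\beta,m}(\mu^\delta)=|\Delta(y)|^\beta\prod_{j=1}^m\Big(\sum_{s=0}^2b_{js}[\ep_j^s]\Big)R_{(1,\dots,1)}^{\,\beta},
\end{equation}
where $E_j=(\ep_j)$.
\end{Lemma}

We postpone the proof to Section~\ref{sec:proof} and first derive the consequences.

\begin{Corollary}\label{cor:elem}
Let $\beta>2$, $\beta\ne4$ and $c=\sqrt\beta$. Every elementary correlator at $y_1,\dots,y_m$ equals $|\Delta(y)|^{-\beta}$ times a limit \eqref{eq:conf2} in which the $b_{js}$ are affine functions of the parameters $t_j$.
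\end{Corollary}

\begin{proof}
Take $k=(1,\dots,1)$, and define the $b_{js}$ by requiring, for all power series $\phi$,
\[
\sum_{s=0}^2b_{js}[\ep^s]\phi=
\begin{cases}
[\ep^2]\big(g_j^{-\beta}\phi\big)&\text{if }F_j=h_2^{(c)}(y_j),\\[2pt]
\big(c^{-1}[\ep^1]+t_j[\ep^0]\big)\big(g_j^{-\beta}\phi\big)&\text{if }F_j=p_1(y_j)+t_j .
\end{cases}
\]
The claim follows from \eqref{eq:vertex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal C_\beta(M)$ be the closure of the set of polynomials $Z_{\beta,N}(x;w(a))$ with $N\ge1$, at most $M$ sites and affine weights. It lies in the finite-dimensional space of polynomials in $a$ of degree at most $M$. It is stable under multiplication by scalars, since $Z_{\beta,N}$ is homogeneous of degree $N$ in $w$.

Let $\beta>2$ and $\beta\ne4$. Corollary~\ref{cor:elem} uses five sites for each point, so $Y(\eta;a)\in\mathcal C_\beta(90n^4)$. By Proposition~\ref{prop:Y}, $\per a\in\mathcal C_\beta(90n^4)$.

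Next, under the hypotheses of Lemma~\ref{lem:conf}(1) we claim that
\begin{equation}\label{eq:incl}
\mathcal C_{r^2\beta}(M)\subseteq\mathcal C_\beta(r^2M).
\end{equation}
Indeed, the identity $w=r^{-2}\sum_{\zeta^r=1}\zeta^{-1}(1+\zeta w)^r$ writes an affine function as a sum of $r$ terms, each the $r$th power of an affine function. Split every site into $r$ nearby sites with these weights. The integrand of the partition function is continuous, so we recover the original polynomial when the new sites merge. By \eqref{eq:conf1}, the polynomials with split sites belong to $\mathcal C_\beta(r^2M)$. This proves \eqref{eq:incl}.

Finally let $\beta<2$ and $\beta\ne1$. Multiply $\beta$ repeatedly by $4$ until it is at least $2$. If the result is $2$ or $4$, the sequence contains $\frac12$ or $\frac14$; at that term multiply by $9$ instead, to reach $\frac92$ or $\frac94$. In every case we arrive at some $\beta'>2$ with $\beta'\ne4$. Each step is covered by \eqref{eq:incl}, and the number of steps depends only on $\beta$.
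\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:solvable}]
Determinants and Pfaffians have algebraic branching programs of polynomial size \cite{MSV}, and so do polynomials of bounded degree. Such programs can be composed, and each is a determinant of polynomial size with affine entries \cite{Va1}. Hence, if $\beta\notin\{1,2,4\}$ is solvable, the polynomials in Theorem~\ref{thm:main} are determinants of size $n^{O(1)}$ with entries affine in $a$. Their limit is $\per a$, contrary to the conjecture.
\end{proof}

\section{Proof of Lemma~\ref{lem:conf}}\label{sec:proof}

Sort the configurations by the number $k_j$ of particles near $y_j$. For small $\delta$ and any number $N'$ of particles,
\begin{equation}\label{eq:cluster}
Z_{\beta,N'}(\mu^\delta)=\sum_{k_1+\dots+k_m=N'}(I_1\otimes\dots\otimes I_m)\big(R_k^{\,\beta}\big)\prod_{i<j}|y_i-y_j|^{\beta k_ik_j}.
\end{equation}
Here $I_j$ acts on functions of the $q=k_j$ variables in $E_j$ by
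\[
I_j(\phi):=\frac{\delta^{\beta q(q-1)/2}}{q!}\int\phi(\delta u_1,\dots,\delta u_q)\,|\Delta(u)|^\beta\,d\mu_j^{\otimes q}(u),
\]
and $I_j(1)=1$ if $q=0$. All integrals are finite sums, and $R_k^{\,\beta}$ is analytic at the origin. So, up to an error tending to zero, we may replace $R_k^{\,\beta}$ by a Taylor polynomial of high degree. On a monomial, $I_1\otimes\dots\otimes I_m$ is a product over $j$. It therefore suffices to find the limit of $I_j(\phi)$ for a monomial $\phi$ in $q$ variables. Let $d$ be the degree of $\phi$.

\begin{proof}[Proof of \eqref{eq:conf1}]
We have $Z_{\beta,1}(\rho_2)=0$ and $Z_{\beta,2}(\rho_2)=1$. Likewise,
\[
Z_{\beta,1}(\rho_3)=1+\xi+\xi'=0,\quad
Z_{\beta,2}(\rho_3)=\xi+\xi'+2^\beta\xi\xi'=0,\quad
Z_{\beta,3}(\rho_3)=2^\beta\xi\xi'=1 .
\]
The quantity $I_j(\phi)$ is a constant multiple of $v_j^q\delta^{d-\beta q(r-q)/2}$, and for $d=0$ the constant is $Z_{\beta,q}(\rho_r)$. It vanishes for $q>r$, since $\rho_r$ has $r$ atoms.

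If $0<q<r$, it vanishes for $d=0$. For $d\ge1$ the exponent of $\delta$ is at least $1-\beta/2$ when $r=2$, and at least $1-\beta$ when $r=3$, so it is positive. If $q=r$, the limit is $v_j^r$ for $d=0$ and zero for $d\ge1$. Thus only the terms of \eqref{eq:cluster} with all $k_j\in\{0,r\}$ survive, with $R_k$ replaced by $1$. Their sum is the right-hand side of \eqref{eq:conf1}.
\end{proof}

For the second relation we take $\tau=0$ if $\beta>4$. Otherwise we use the following choice.

\begin{Lemma}\label{lem:tau}
If $2<\beta<4$, there is $\tau\in\mathbb C$ such that $\iint|u-u'|^\beta\,d\nu_2(u)\,d\nu_2(u')=0$. It is algebraic if $\beta$ is rational.
\end{Lemma}

\begin{proof}
The integral is a polynomial in $\tau$ of degree at most two, with algebraic coefficients if $\beta\in\mathbb Q$. The coefficient of $\tau^2$ is
\[
\sum_{l=-4}^4(-1)^l\binom8{4+l}|l|^\beta=2\big(4^\beta-8\cdot3^\beta+28\cdot2^\beta-56\big).
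\]
By Rolle's theorem, a nontrivial real combination of four distinct exponentials has at most three real zeros. This one vanishes at $\beta=2,4,6$, so it does not vanish for $2<\beta<4$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:conf2}]
The moment $\int u^d\,d\nu_s$ is $0$ for $d<s$ and $1$ for $d=s$. Hence, for $q=1$, the limit of $I_j(\ep^d)$ is $b_{jd}$ if $d\le2$, and zero otherwise. We show that $I_j(\phi)\to0$ whenever $q\ge2$.

For $q\ge3$, every power of $\delta$ in $I_j(\phi)$ has exponent at least
\[
\beta q(q-1)/2-2q\ge q(\beta-2)>0 .
\]
For $q=2$, the quantity $I_j(\phi)$ is a linear combination of the terms
\[
\delta^{\beta-(s+s'-d)}\iint\phi(u,u')\,|u-u'|^\beta\,d\nu_s(u)\,d\nu_{s'}(u'),\qquad 0\le s,s'\le2 .
\]
The exponent is positive if $\beta>4$ or if $s+s'-d\le2$. If $s+s'-d=3$, the integral vanishes by the symmetry $(u,u')\mapsto(-u,-u')$, because $\nu_s$ has parity $(-1)^s$. The only remaining case is $2<\beta<4$, $s=s'=2$, $d=0$, where the integral vanishes by Lemma~\ref{lem:tau}.

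So only terms with all $k_j\le1$ survive in \eqref{eq:cluster}. Since $N'=m$, this forces $k=(1,\dots,1)$, and \eqref{eq:conf2} follows.
\end{proof}

\begin{Remark}
At $\beta=4$ the integral in Lemma~\ref{lem:tau} equals $6$ for every $\tau$, so two particles can remain near one point. At $\beta=2$ the exponents $1-\beta/2$ and $\beta-2$ vanish, and both arguments fail. From $\beta=1$ the first relation leads only to $\beta=4$.
\end{Remark}

\section{The evaluation problems}\label{sec:eval}

Let $\beta\notin\{1,2,4\}$ be a fixed positive rational number, and fix a positive integer $s$ with $s\beta/2\in\mathbb Z$. We write $\poly$ for a quantity bounded by a polynomial in the size of the data at hand. To \emph{compute} a number means to approximate it within $2^{-B}$, for any given $B$, in time polynomial in that size and in $B$.

In (P1) the sites cannot be exponentially close to each other. We therefore evaluate the limits of the preceding sections by extrapolation.

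\begin{Lemma}\label{lem:extra}
Let $\Phi$ be holomorphic near the closed unit disc, with $|\Phi|\le2^A$ on the unit circle. Then, for $K\ge1$,
\[
\Big|\Phi(0)-\sum_{l=1}^K(-1)^{l-1}\binom Kl\Phi\Big(\frac l{4K}\Big)\Big|\le2^A3^{-K}.
\]
\end{Lemma}

\begin{proof}
The left-hand side is the modulus of a $K$th difference with step $1/(4K)$. It is at most $(4K)^{-K}\max_{[0,1/4]}|\Phi^{(K)}|$. By Cauchy's estimate this is at most $(4K)^{-K}K!\,(4/3)^K2^A$.
\end{proof}

Thus $\Phi(0)$ is obtained within $2^{-B}$ from $K=O(A+B)$ values, each known within $2^{-B-K-1}$.

\begin{Proposition}\label{prop:P1}
Problem {\rm (P1)} is $\#${\rm P}-hard.
\end{Proposition}

\begin{proof}
Assume an oracle for (P1). By a \emph{grid} we mean a set $L^{-1}\mathbb Z\cap[-L,L]$, where the positive integer $L$ is given in unary.

\emph{Step 1: we can compute $Z_{\beta,N}(x;w)$ for sites on a grid and complex weights.} Translation, dilation and the insertion of zero weights reduce the sites to $1,\dots,M$. Let $w\in\mathbb Q(\ii)^M$. By homogeneity we may assume $w=u+\ii v$ with integer vectors $u,v$. The partition function with weights $u_j+tv_j+t'$ is a polynomial of degree at most $N$ in $(t,t')$. The oracle evaluates it at integers $0\le t\le N$ and $t_0\le t'\le t_0+N$, where $t_0=\max_j(|u_j|+N|v_j|)$. Lagrange interpolation gives its value at $(\ii,0)$, and multiplies errors by at most $2^{\poly}$. On weights of modulus at most $2^{\poly}$ the partition function has Lipschitz constant $2^{\poly}$. So we may also use any such weights that we can compute.

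\emph{Step 2: we can compute the limits \eqref{eq:conf1} and \eqref{eq:conf2} for $y_1,\dots,y_m$ on a grid.} Put $\delta=t^s/(8L)$, and let $\Phi(t)$ be the left-hand side of \eqref{eq:cluster} for $0<t\le1$. It is a sum of at most $2^{\poly}$ terms $Ct^eR_k^{\,\beta}$. Here $|C|\le2^{\poly}$, the exponent $e$ is an integer with $|e|\le\poly$, and the variables of $R_k$ take values $\delta u$ with $|u|\le2$. For complex $|t|\le1$, every linear factor of $R_k$ is within $\frac12$ of $1$. Hence $\Phi$ extends holomorphically to $0<|t|\le1$, has at most a pole at $0$, and is bounded by $2^{\poly}$ on $|t|=1$. By Lemma~\ref{lem:conf} there is no pole.

Lemma~\ref{lem:extra} now applies. At $t=l/(4K)$ the sites of $\mu^\delta$ lie on the grid with parameter $8L(4K)^s$, which has polynomial size. So Step~1 supplies the required values of $\Phi$.

Taking approximate $r$th roots of the weights in \eqref{eq:conf1}, we obtain the conclusion of Step~1 for $r^2\beta$ in place of $\beta$. We repeat this as in the proof of Theorem~\ref{thm:main}, until we reach $\beta'>2$ with $\beta'\ne4$. By \eqref{eq:conf2} and Corollary~\ref{cor:elem}, we can then compute elementary correlators with $c=\sqrt{\beta'}$ and points on a grid.

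\emph{Step 3: we can compute the permanent.} Let $a$ be a $0/1$ matrix, and put $\Phi(t)=Y(t/(24n^2);a)$. By Wick's rule this is a rational function of $t$. For complex $\eta$ with $|\eta|\le1/(24n^2)$, any two of the points $l+j\eta$ are at distance at least $|\eta|$. Hence $\Phi$ has no pole in $0<|t|\le1$, and is bounded by $2^{\poly}$ on $|t|=1$. By Proposition~\ref{prop:Y} it is regular at $0$, with $\Phi(0)=\kappa\per a$. For $t=l/(4K)$ the points lie on a grid of polynomial size, so Step~2 and Lemma~\ref{lem:extra} compute $\Phi(0)$. The number $\kappa$ is a nonzero element of $\mathbb Q(c)$ of polynomial bit size, so $|\kappa|\ge2^{-\poly}$. We recover the integer $\per a$ by rounding.

The number of nested reductions depends only on $\beta$, so the total time is polynomial. Since the permanent of $0/1$ matrices is $\#$P-hard \cite{Va2}, so is (P1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
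The algorithms for $\beta=1,2,4$ are in the Appendix. For the other values it remains to reduce (P1) to (P2) and to (P3). The normalizing constants of the two ensembles are
\begin{equation}\label{eq:norm}
(2\pi)^{N/2}\prod_{j=1}^N\frac{\Gamma(1+j\beta/2)}{\Gamma(1+\beta/2)}
\qquad\text{and}\qquad
C_N:=\frac{\Gamma(1+N\beta/2)}{\Gamma(1+\beta/2)^N},
\end{equation}
the latter with respect to $\prod_j d\theta_j/(2\pi)$; see \cite[Chapter 4]{Fo}. Both can be computed. Write $Z=Z_{\beta,N}(1,\dots,M;w)$.

For (P2) take $J=\bigcup_j[j,j+\ell_j]$, where $\ell_j\ge0$ is a rational number within $\delta^2$ of $\delta w_je^{j^2/2}$. On $[0,M+1]^N$ the function $|\Delta(x)|^\beta\prod_je^{-x_j^2/2}$ is H\"older continuous with exponent $\min(1,\beta)$ and constant $2^{\poly}$. Once all $\ell_j<1$, we therefore have
\[
\big|\delta^{-N}Z_{\beta,N}\big(\mathbf 1_Je^{-x^2/2}dx\big)-Z\big|\le2^{\poly}\delta^{\min(1,\beta)} .
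\]
The endpoints are written in binary, so we may take $\delta$ exponentially small.

For (P3) put $\theta_j=2\arctan j$ for $1\le j\le M$. These angles lie in $[\pi/2,\pi)$, and are at least $M^{-2}$ apart. With $v_j:=w_j\big((1+j^2)/2\big)^{\beta(N-1)/2}$, stereographic projection gives
\[
Z=\sum_{|S|=N}\ \prod_{j\in S}v_j\prod_{\substack{i,j\in S\\ i<j}}\big|e^{\ii\theta_i}-e^{\ii\theta_j}\big|^\beta .
\]
Let $U$ be the mean of $Q\ge2$ independent uniform random variables on $[-1,1]$. Let $f_\delta$ be the sum over $j$ of $v_j$ times the density of $\theta_j+\delta U$ with respect to $d\theta/(2\pi)$ on the circle. For independent copies $U_1,\dots,U_N$ of $U$,
\[
C_NT_{\beta,N}(f_\delta)=\sum_{j_1,\dots,j_N}v_{j_1}\cdots v_{j_N}\,
\mathbb E\prod_{k<l}\Big|2\sin\frac{\theta_{j_k}-\theta_{j_l}+\delta(U_k-U_l)}2\Big|^\beta .
\]
Put $\delta=t^s/(4M^2)$, and call this expression $\Phi(t)$. If $j_k\ne j_l$, then after a change of sign the argument of the sine has real part in $(0,\pi)$ for all complex $|t|\le1$. If $j_k=j_l$, the factor is $\delta^\beta|U_k-U_l|^\beta(\sin\psi/\psi)^\beta$ with $\psi=\delta(U_k-U_l)/2$. In both cases the factor extends holomorphically to $|t|\le1$, and is bounded by a constant. So $\Phi$ satisfies the hypothesis of Lemma~\ref{lem:extra} with $A\le\poly$ independent of $Q$, and $\Phi(0)=N!\,Z$.

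We first choose $K$. This fixes the values of $\delta$ to be used, and they satisfy $1/\delta\le\poly$. The Fourier coefficients of $f_\delta$ are
\[
\widehat f_\delta(k)=\Big(\frac{\sin(k\delta/Q)}{k\delta/Q}\Big)^{Q}\sum_jv_je^{-\ii k\theta_j}.
\]
Truncation to $|k|\le k_0:=\lceil2Q/\delta\rceil$ changes $f_\delta$ uniformly by at most $2^{1-Q}k_0\sum_j|v_j|$. Moreover $\|f_\delta\|_1\le\sum_j|v_j|$ and $|\Delta(z)|^\beta\le2^{\beta N^2}$. Hence $C_NT_{\beta,N}$ is Lipschitz in the $L^1$ norm within distance $1$ of $f_\delta$, with a constant $2^{\poly}$ independent of $Q$. A polynomially large $Q$ thus lets us replace $f_\delta$ by a Laurent polynomial of polynomial degree, with coefficients rounded to $\mathbb Q(\ii)$. Write it as $f_1+\ii f_2$, where $f_1,f_2$ have rational coefficients, and clear denominators. The oracle for (P3) evaluates the polynomial $T_{\beta,N}(f_1+tf_2)$ at $t=0,\dots,N$, and interpolation gives its value at $t=\ii$.
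\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jack}]
Part (2) follows from Propositions~\ref{prop:LT} and~\ref{prop:P1}, with $\mathsf m_k=\sum_jw_jj^k$.

For (1) put $\beta=2\alpha$. The dual Cauchy identity reads
\[
\prod_{i,j}(1+x_jz_i)=\sum_\lambda P_\lambda^{(1/\alpha)}(z)\,P^{(\alpha)}_{\lambda'}(x),
\]
and the $P_\lambda^{(1/\alpha)}(z)$ are orthogonal in the circular $\beta$-ensemble \cite[VI.5 and VI.10]{Mac}. Since $P^{(1/\alpha)}_{(k^N)}(z)=(z_1\cdots z_N)^k$, we get
\begin{equation}\label{eq:jack}
T_{\beta,N}\Big(z^{-k}\prod_j(1+x_jz)\Big)=P^{(\alpha)}_{(N^k)}(x)\qquad(k\ge0),
\end{equation}
while the left-hand side vanishes for $k<0$. Every nonzero Laurent polynomial is a constant multiple of one of this form, and its $x_j$ can be approximated in polynomial time \cite{Pa}. The value of \eqref{eq:jack} at a point with coordinates in $\mathbb Q(\ii)$ is obtained from values at integer points by homogeneity and interpolation along a line. So (P3) reduces to the evaluation of rectangular Jack polynomials, which proves hardness.

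If $\alpha\in\{\frac12,1,2\}$, then \eqref{eq:jack} and Theorem~\ref{thm:hard} compute these values to any precision. Multiplication by an explicit product of hook lengths turns $P^{(\alpha)}_\lambda$ into a polynomial whose coefficients lie in $\mathbb Z[\alpha]$ and have degree at most $|\lambda|$ \cite{KS}. The exact value is therefore recovered by rounding.
\end{proof}

\appendix
\section{Appendix}

For completeness we describe the classical algorithms for $\beta=1,2,4$. Determinants and Pfaffians over $\mathbb Q(\ii)$ are evaluated in polynomial time by elimination. For matrices of polynomial size with entries bounded by $2^{\poly}$, errors in the entries are multiplied by at most $2^{\poly}$. In view of \eqref{eq:norm}, it suffices to compute the entries in \eqref{eq:two}--\eqref{eq:one}.

In (P1) they are finite sums of integers. In (P2) we intersect $J$ with an interval $[-X,X]$, where $X$ is polynomially large, and replace $e^{-x^2/2}$ there by a Taylor polynomial of polynomial degree. Both errors are exponentially small. The entries become integrals of polynomials over intervals, rectangles and triangles with rational vertices.

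In (P3) put $z_j=e^{\ii\theta_j}$. For $-\pi<\theta_1<\dots<\theta_N<\pi$ we have
\[
|\Delta(z)|=\ii^{-N(N-1)/2}\,\Delta(z)\prod_{j=1}^Ne^{-\ii(N-1)\theta_j/2}.
\]
The identities of Heine and de Bruijn hold for any system of functions on an ordered set. Up to a power of $\ii$, they therefore apply with $x^j$ replaced by $e^{\ii j\theta}$, with the order given by $\theta$, and with the measure $f(e^{\ii\theta})e^{-\ii\beta(N-1)\theta/2}\,d\theta/(2\pi)$. The entries are then explicit integrals of exponentials over an interval or a triangle.

\begin{thebibliography}{99}
\small
\bibitem{Ao} Aomoto K., Jacobi polynomials associated with Selberg integrals, \emph{SIAM J. Math. Anal.} \textbf{18} (1987), 545--549.
\bibitem{Ba} Barvinok A.I., New algorithms for linear $k$-matroid intersection and matroid $k$-parity problems, \emph{Math. Programming} \textbf{69} (1995), 449--470.
\bibitem{dB} de Bruijn N.G., On some multiple integrals involving determinants, \emph{J. Indian Math. Soc.} \textbf{19} (1955), 133--151.
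\bibitem{Ca} Calogero F., Lagrangian interpolation and differentiation, \emph{Lett. Nuovo Cimento} \textbf{35} (1982), 273--278.
\bibitem{DK} Demmel J., Koev P., Accurate and efficient evaluation of Schur and Jack functions, \emph{Math. Comp.} \textbf{75} (2006), 223--239.
\bibitem{DE} Dumitriu I., Edelman A., Matrix models for beta ensembles, \emph{J. Math. Phys.} \textbf{43} (2002), 5830--5847.
\bibitem{DGH} Dyer M., Gritzmann P., Hufnagel A., On the complexity of computing mixed volumes, \emph{SIAM J. Comput.} \textbf{27} (1998), 356--400.
\bibitem{Dy} Dyson F.J., The threefold way. Algebraic structure of symmetry groups and ensembles in quantum mechanics, \emph{J. Math. Phys.} \textbf{3} (1962), 1199--1215.
\bibitem{Fo} Forrester P.J., \emph{Log-gases and random matrices}, Princeton University Press, 2010.
\bibitem{FR} Forrester P.J., Rains E.M., A Fuchsian matrix differential equation for Selberg correlation integrals, \emph{Comm. Math. Phys.} \textbf{309} (2012), 771--792.
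\bibitem{Gu} Gurvits L., On the complexity of mixed discriminants and related problems, in \emph{Mathematical Foundations of Computer Science 2005}, Lecture Notes in Comput. Sci., Vol.~3618, Springer, 2005, 447--458.
\bibitem{IW} Ikenmeyer C., Walter M., Hyperpfaffians and geometric complexity theory, arXiv:1912.09389.
\bibitem{Iv} Ivanov D.A., Computational complexity of exterior products and multiparticle amplitudes of noninteracting fermions in entangled states, \emph{Phys. Rev. A} \textbf{96} (2017), 012322.
\bibitem{KS} Knop F., Sahi S., A recursion and a combinatorial formula for Jack polynomials, \emph{Invent. Math.} \textbf{128} (1997), 9--22.
\bibitem{LT} Luque J.-G., Thibon J.-Y., Hankel hyperdeterminants and Selberg integrals, \emph{J. Phys. A} \textbf{36} (2003), 5267--5292.
\bibitem{Mac} Macdonald I.G., \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
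\bibitem{MSV} Mahajan M., Subramanya P.R., Vinay V., The combinatorial approach yields an NC algorithm for computing Pfaffians, \emph{Discrete Appl. Math.} \textbf{143} (2004), 1--16.
\bibitem{Mat} Matsumoto S., Hyperdeterminantal expressions for Jack functions of rectangular shapes, \emph{J. Algebra} \textbf{320} (2008), 612--632.
\bibitem{MJD} Miwa T., Jimbo M., Date E., \emph{Solitons}, Cambridge University Press, 2000.
\bibitem{MS} Mulmuley K.D., Sohoni M., Geometric complexity theory I: an approach to the P vs. NP and related problems, \emph{SIAM J. Comput.} \textbf{31} (2001), 496--526.
\bibitem{OM} Ohsaka N., Matsuoka T., On the (in)tractability of computing normalizing constants for the product of determinantal point processes, in \emph{Proceedings of the 37th International Conference on Machine Learning}, 2020.
\bibitem{Pa} Pan V.Y., Univariate polynomials: nearly optimal algorithms for numerical factorization and root-finding, \emph{J. Symbolic Comput.} \textbf{33} (2002), 701--733.
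\bibitem{Ru} Rumanov I., Painlev\'e representation of Tracy--Widom$_\beta$ distribution for $\beta=6$, \emph{Comm. Math. Phys.} \textbf{342} (2016), 843--868.
\bibitem{Si} Sinclair C.D., Ensemble averages when $\beta$ is a square integer, \emph{Monatsh. Math.} \textbf{166} (2012), 121--144.
\bibitem{Va1} Valiant L.G., Completeness classes in algebra, in \emph{Proceedings of the 11th ACM Symposium on Theory of Computing}, 1979, 249--261.
\bibitem{Va2} Valiant L.G., The complexity of computing the permanent, \emph{Theoret. Comput. Sci.} \textbf{8} (1979), 189--201.
\bibitem{Wi} Wilson G., Collisions of Calogero--Moser particles and an adelic Grassmannian, \emph{Invent. Math.} \textbf{133} (1998), 1--41.
\end{thebibliography}

\end{document}
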